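\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Words}{\mathbb W}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Expect}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\Tr}{\mathsf{Tr}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Tree distances and loop-erased random walk on Sierpi\'nski graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem, due to Shinoda, Teufl and Wagner and to Hattori and Mizuno, that rescaled loop-erased random walk on Sierpi\'nski graphs converges to a self-avoiding curve of Hausdorff dimension $\log_2\bigl(\frac43+\frac1{15}\sqrt{205}\,\bigr)$. The proof rests on one estimate, which compares distances in uniform spanning trees of consecutive levels for all pairs of vertices at once. It follows from Hoeffding's inequality and replaces both the limit theory of branching processes and the dimension theory of random recursive constructions. The same estimate gives the convergence of the tree metric to a compact $\R$-tree, a rate of convergence for the walk, and a uniform modulus of continuity for its limit.
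\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{section:intro}

The Sierpi\'nski graphs $G_0,G_1,\dotsc$ approximate the Sierpi\'nski gasket, and each consists of three copies of its predecessor joined at three vertices. Because of this, their spanning trees can be counted exactly \cite{chang2007,teufl2006}. It is also possible to describe a \emph{uniform spanning tree} $T_n$ of $G_n$ in great detail. The branch of $T_n$ between two corners is a \emph{loop-erased random walk} \cite{pemantle1991,wilson1996}, and Dhar and Dhar \cite{dhar1997} found that its expected length is of order $\alpha^n$, where
\[ \alpha=\tfrac43+\tfrac1{15}\sqrt{205}\approx2.287855. \]

Shinoda, Teufl and Wagner \cite{stw2014} placed all the trees $T_n$ on one probability space and proved that this branch, run at $\alpha^n$ steps per unit of time, almost surely converges uniformly to a self-avoiding curve of Hausdorff dimension $\log_2\alpha$. They encode the branch by a Galton-Watson tree with twelve types. Limit theorems for multi-type branching processes then give the convergence and positivity of crossing times, a functional equation for moment generating functions shows that these times are uniformly small, and the dimension is taken from a theorem on random recursive constructions. Hattori and Mizuno \cite{hattori2014} obtained the limit independently by erasing large loops first. Their argument, extended in \cite{hattori2015}, needs only two types, but it too goes through branching processes and random recursive constructions. Cao \cite{cao2022} proved that the range of loop-erased walk converges in law to a simple path on much more general spaces, without treating the time parametrisation or the growth exponent.

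Here we study the \emph{tree metric} first and deduce the results on the walk from it. Let $d_n$ be the graph metric of $T_n$. We show that almost surely there is a finite $C$ such that
\begin{equation}\label{eq:key}
\Bigl\lvert\sqrt{d_{n+1}(x,y)}-\sqrt{\alpha\,d_n(x,y)}\Bigr\rvert\le C\sqrt n
\qquad\text{for all $n\ge1$ and all vertices $x,y$ of $G_n$.}
\end{equation}
The reason is that $d_{n+2}-\frac83d_{n+1}+\frac{13}{15}d_n$ is, conditionally, a sum of independent, bounded and centred terms, so that Hoeffding's inequality and a union bound apply. Existence, positivity and smallness of the crossing times, uniform convergence, H\"older continuity and both bounds on the dimension are then deterministic consequences of \eqref{eq:key}. Only self-avoidance needs a second, brief, probabilistic argument.

Several ingredients are taken from \cite{stw2014} and proved again below: the coupling of the trees, the reduction to two types (Remark~6.3 there), the argument that the curve misses third corners (Lemma~7.4), and the chaining used for total boundedness (Theorem~8.1). The forest counts go back to \cite{chang2007,teufl2006}. Controlling the time lag between consecutive approximations is an idea from the construction of Brownian motion by nested random walks \cite{knight1962,szabados1996}, and the square root is the classical variance-stabilising transformation for counts. Our contribution is the estimate \eqref{eq:key} and the reduction of the theorem to it.

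The results are as follows. Numbers cited from \cite{stw2014} refer to the arXiv version.
\begin{itemize}
\item In Section~\ref{section:metric} we prove \eqref{eq:key} and conclude that $\alpha^{-n}d_n$ converges almost surely to a metric whose completion is a compact $\R$-tree (Theorem~\ref{theorem:metric}). This is \cite[Theorem~8.1]{stw2014}.
\item Section~\ref{section:convergence} contains the main theorem (Theorem~\ref{theorem:main}): the walk almost surely converges uniformly, and its limit is self-avoiding and has dimension $\log_2\alpha\approx1.193995$. This is \cite[Theorems~7.3, 7.6 and 7.10\,(5)]{stw2014}, for the same coupling. In addition we get the rate $O(n2^{-n/2})$ and a modulus of continuity that is uniform in time.
\item Section~\ref{section:tails} is a supplement on which the main theorem does not depend. It recovers the displacement estimates of \cite[Theorem~7.10\,(1)--(4)]{stw2014} by the same method.
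\end{itemize}
We do not treat the results of \cite{stw2014} on degrees, component sizes, interfaces and densities of limit laws.

\section{Notation and Preliminaries}
\label{section:notation}

Let $u_1=(0,0)$, $u_2=(1,0)$, $u_3=\frac12(1,\sqrt3)$ and $\psi_i(x)=\frac12(x+u_i)$. The gasket $K$ is the attractor of these three maps. Put $\Words=\{1,2,3\}$, and for $w\in\Words^n$ put $\psi_w=\psi_{w_1}\circ\dotsb\circ\psi_{w_n}$. The graph $G_0$ is the triangle on $u_1,u_2,u_3$, and $G_n=\bigcup_{w\in\Words^n}\psi_w(G_0)$. Its vertex set $V_n$ has at most $3^{n+1}$ elements. The sets $V_n$ increase, and their union is denoted by $V_*$.

For $w\in\Words^n$ and $m\ge n$, we call $\psi_w(K)$ and $\psi_w(G_{m-n})$ the \emph{$n$-part} $w$ of $K$ and of $G_m$, respectively. It has Euclidean diameter $2^{-n}$ and meets $V_n$ in its three \emph{corners} $\psi_w(u_i)$. Two distinct $n$-parts share at most one point, which is then a corner of both. If $f$ is a subgraph of $G_m$, then $\pi_w(f)\subseteq G_{m-n}$ is its restriction to the part $w$, pulled back by $\psi_w$. The path from $x$ to $y$ in a forest $f$ is written $xfy$, and $\norm{\cdot}$ is the Euclidean norm.

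A metric space is an \emph{$\R$-tree} if any two points are joined by exactly one arc, and this arc is isometric to an interval. We quote three standard facts.
\begin{itemize}
\item If $Z_1,\dotsc,Z_N$ are independent and centred with $\abs{Z_j}\le b$, then for $u>0$ we have $\Prob\bigl(\abs{\sum_jZ_j}>b\sqrt{2uN}\,\bigr)\le2e^{-u}$ (Hoeffding \cite{hoeffding1963}).
\item If $T$ is a uniform spanning tree of a finite connected graph, then $xTy$ has the law of the chronological loop erasure of simple random walk started at $x$ and stopped at $y$ \cite{pemantle1991,wilson1996}. This serves only to identify the walk.
\item A connected metric space is an $\R$-tree if it satisfies the \emph{four point condition}
\[ d(a,b)+d(x,y)\le\max\{d(a,x)+d(b,y),\,d(a,y)+d(b,x)\} \]
for all $a,b,x,y$, see \cite[Lemma~2.4.13]{chiswell2001}. This is not used for the main theorem.
\end{itemize}

\section{Spanning trees and their crossings}
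\label{section:trees}

Let $\Q_n$ be the set of spanning forests of $G_n$ in which every component contains a vertex of $V_0$. The \emph{pattern} of $f\in\Q_n$ is the partition of $V_0$ given by its components. The restrictions of a spanning tree of $G_{n+k}$ to the $n$-parts belong to $\Q_k$. Conversely, place a forest from $\Q_k$ in each $n$-part of $G_{n+k}$. Then the following \emph{replacement principle} holds: whether the union is a spanning tree depends only on the patterns, and not on $k$. Indeed, the patterns decide whether the union is connected, and if the pattern in part $w$ has $c_w$ blocks, then the number of edges minus the number of vertices is $\sum_w(3-c_w)-\abs{V_n}$.

\subsection{Forests on $G_1$}
The graph $G_1$ consists of the triangles $1,2,3$, where triangles $i$ and $j$ meet in the midpoint $m_{ij}=\frac12(u_i+u_j)$. Suppose that $f\in\Q_1$ connects $u_1$ and $u_2$. The path $u_1fu_2$ either runs through the triangles $1,2$, or it makes a \emph{detour} through $1,3,2$. In each triangle used, $f$ has one component (three possibilities) or two components (one possibility, the edge from entrance to exit). We call this number of components the \emph{type}. Table~\ref{table:forests} counts the forests by their sequence of types.

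\begin{table}[htb]
\caption{Forests in $\Q_1$ that connect $u_1$ and $u_2$. The first factor counts the choices in triangles $1$ and $2$, the second those in triangle $3$.}
\label{table:forests}
\centering
\begin{tabular}{@{}lcc@{}}
\toprule
Types along the path & $f$ has one component & $f$ has two components\\
\midrule
$(1,1)$ & $9\cdot2$ & $9\cdot1$\\
$(1,2)$ or $(2,1)$ & $6\cdot3$ & $6\cdot2$\\
$(2,2)$ & $0$ & $1\cdot3$\\
$(1,1,2)$ or $(2,1,1)$ & $6\cdot3$ & $0$\\
$(1,2,2)$ or $(2,2,1)$ & $0$ & $6\cdot1$\\
\midrule
Total & $54$ & $30$\\
\bottomrule
\end{tabular}
\end{table}

To check the first three rows, note that $m_{i3}$ is attached to the path inside triangle $i\in\{1,2\}$ exactly when that triangle has type $1$. If both $m_{13}$ and $m_{23}$ are attached, triangle $3$ contains one of the two edges at $u_3$, or no edge. If only one is, it contains any two edges, or one of the two edges at the unattached midpoint. If neither is, it contains any two edges. In the last two rows, $m_{12}$ must be attached in exactly one of the triangles $1,2$, and $f$ is connected exactly when triangle $3$ has type $1$.

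A forest in $\Q_1$ with three components consists of a forest with $0$, $1$ or $2$ edges on the midpoints, together with one edge from each of its components to $V_0$. There are $2^3+3\cdot4\cdot2+3\cdot6=50$ of these.

Choose $f$ uniformly from the column with $i$ components, and let $M_{ij}$ be the expected number of triangles of type $j$ along the path. The table gives
\[ M=\begin{pmatrix}5/3&2/3\\6/5&1\end{pmatrix},
\qquad\text{with eigenvalues $\alpha$ and }\ \beta=\tfrac43-\tfrac1{15}\sqrt{205}\in\bigl(0,\tfrac12\bigr). \]
The probability of a detour is $\frac13$ for $i=1$ and $\frac15$ for $i=2$.

\subsection{The joint probability space}
A spanning tree of $G_1$ has two edges in two of the triangles and one edge in the remaining triangle. If that edge is $u_im_{ij}$ and $\{i,j,k\}=\Words$, then $u_i,u_k$ is the only pair of corners joined by a detour. Following \cite{stw2014}, define the \emph{trace} of the tree to be $G_0$ without the edge $u_iu_k$. For any other $f\in\Q_1$, the trace $\Tr f$ is the unique element of $\Q_0$ with the pattern of $f$. By symmetry, an element of $\Q_0$ with $r=0,1,2$ edges has $50,30,18$ preimages, that is, $50(\frac35)^r$.

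Apply $\Tr$ in every $n$-part of $G_{n+1}$. By the replacement principle, this maps spanning trees of $G_{n+1}$ to spanning trees of $G_n$, and each of the latter has the same number $50^{3^n}(\frac35)^{\abs{V_n}-1}$ of preimages. So choose $T_0$ uniformly and, successively, $T_{n+1}$ uniformly among the preimages of $T_n$. Then every $T_n$ is a uniform spanning tree of $G_n$, and $\Tr T_{n+1}=T_n$. This is the coupling of \cite{stw2014}.

The trace preserves patterns, so for $w\in\Words^n$ the pattern of $\pi_w(T_m)$ is the same for all $m\ge n$. Let $\F_n$ be the $\sigma$-algebra generated by these $3^n$ patterns. The pattern of a part is determined by those of its three subparts, whence $\F_n\subseteq\F_{n+1}$.

\begin{lemma}\label{lemma:indep}
Let $m\ge n$. Given $\F_n$, the forests $\pi_w(T_m)$, $w\in\Words^n$, are independent, and each is uniform among the elements of $\Q_{m-n}$ with the prescribed pattern.
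\end{lemma}

\begin{proof}
By the replacement principle, the spanning trees of $G_m$ with prescribed patterns form a product set, and $T_m$ is conditionally uniform on it.
\end{proof}

\subsection{Crossings}
Let $x,y\in V_n$ and $m\ge n$. Cut $xT_my$ into maximal pieces whose edges lie in a single $n$-part, and call them its \emph{$n$-crossings}. Each joins two corners of its part. No part is crossed twice, as this would take four corners. The \emph{type} of a crossing is the number of blocks, $1$ or $2$, in the pattern of its part.

The parts, endpoints and types of the $n$-crossings are $\F_n$-measurable and do not depend on $m$. Indeed, in any spanning tree with the same patterns, the same endpoints are connected inside the same parts. These connections form a walk from $x$ to $y$ without repeated edges, which in a tree is the path. An $n$-crossing consists of two $(n+1)$-crossings, or of three if it makes a detour. By Lemma~\ref{lemma:indep} and symmetry, the law of their types given $\F_n$ is described by Table~\ref{table:forests}.

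\section{Convergence of the tree metric}
\label{section:metric}

Recall that $d_n$ is the graph metric of $T_n$. An $n$-crossing has one or two edges in $T_n$ and between two and five in $T_{n+1}$. Hence
\begin{equation}\label{eq:trivial}
2^n\norm{x-y}\le d_n(x,y)\le d_{n+1}(x,y)\le5d_n(x,y)\qquad(x,y\in V_n).
\end{equation}
Since an $n$-part of $G_{n+1}$ has only three vertices other than its corners,
\begin{equation}\label{eq:round}
\text{for every $x\in V_{n+1}$ there is $x'\in V_n$ with $d_{n+1}(x,x')\le3$.}
\end{equation}
On pairs of vertices of $V_n$, define
\[ D_n=d_{n+1}-\alpha d_n\qquad\text{and}\qquad
Y_n=D_{n+1}-\beta D_n=d_{n+2}-\tfrac83d_{n+1}+\tfrac{13}{15}d_n. \]

\begin{lemma}\label{lemma:hoeffding}
For $n\ge0$, $x,y\in V_n$ and $u>0$,
\[ \Prob\Bigl(\abs{Y_n(x,y)}>23\sqrt{u\,d_n(x,y)}\Bigm|\F_n\Bigr)\le2e^{-u}. \]
\end{lemma}

\begin{proof}
For an $n$-crossing of type $i$ with endpoints $a,b$ we have
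\[ \Expect(d_{n+k}(a,b)\mid\F_n)=(M^k\ell)_i,\qquad\text{where }\ell=(\tfrac43,1)^t. \]
This is clear for $k=0$. It follows for all $k$ by induction, if we split the crossing into $(n+1)$-crossings and condition on $\F_{n+1}$ first. As $M^2-\frac83M+\frac{13}{15}I=0$, the variable $Y_n(a,b)$ is conditionally centred. It is a function of the restriction of $T_{n+2}$ to the part crossed, and $\abs{Y_n(a,b)}\le16$ because the three distances involved are at most $14$, $5$ and $2$. Now $Y_n(x,y)$ is the sum of these variables over the $n$-crossings of the path from $x$ to $y$. Their number is $\F_n$-measurable and at most $d_n(x,y)$, and they are conditionally independent by Lemma~\ref{lemma:indep}. Apply Hoeffding's inequality, noting that $16\sqrt2<23$.
\end{proof}

In this section and the next, $C$ is a finite number that may change from line to line. It may depend on the sequence of trees, but not on levels, vertices or times.

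\begin{proposition}\label{proposition:key}
Almost surely \eqref{eq:key} holds, the limit $d(x,y)=\lim_{m\to\infty}\alpha^{-m}d_m(x,y)$ exists for all $x,y\in V_*$, and
\begin{equation}\label{eq:sqrt}
\Bigl\lvert\sqrt{\alpha^nd(x,y)}-\sqrt{d_n(x,y)}\Bigr\rvert\le C\sqrt n\qquad(n\ge1,\ x,y\in V_n).
\end{equation}
\end{proposition}

\begin{proof}
Take $u=3n$ in Lemma~\ref{lemma:hoeffding}. There are at most $9^{n+1}$ pairs in $V_n$, and $9<e^3$. By the Borel-Cantelli lemma, almost surely $\abs{Y_n}\le C\sqrt{nd_n}$ on $V_n\times V_n$ for all $n\ge1$. The rest of the proof is deterministic.

Let $R_n$ be the maximum of $\abs{D_n}/\sqrt{d_n}$ over pairs of distinct vertices of $V_n$. Take distinct $x,y\in V_{n+1}$, and choose $x',y'$ by \eqref{eq:round}. By \eqref{eq:trivial} and the triangle inequality, replacing $x,y$ by $x',y'$ changes $D_{n+1}$ by at most $6(5+\alpha)<44$. Since $D_{n+1}=\beta D_n+Y_n$ at $(x',y')$,
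\[ \abs{D_{n+1}(x,y)}\le44+\bigl(\beta R_n+C\sqrt n\,\bigr)\sqrt{d_n(x',y')}. \]
If $d_{n+1}(x,y)\ge2$, then $d_n(x',y')\le d_{n+1}(x,y)+6\le4d_{n+1}(x,y)$. If $d_{n+1}(x,y)=1$, then $\abs{D_{n+1}(x,y)}\le3$ by \eqref{eq:trivial}. Therefore
\[ R_{n+1}\le2\beta R_n+2C\sqrt n+44, \]
and $2\beta<1$ yields $R_n=O(\sqrt n\,)$. Dividing $\abs{D_n}\le R_n\sqrt{d_n}$ by $\sqrt{d_{n+1}}+\sqrt{\alpha d_n}$ gives \eqref{eq:key}.

By \eqref{eq:key}, the sequence $\sqrt{\alpha^{-m}d_m(x,y)}$, $m\ge n$, has increments of size at most $C\sqrt m\,\alpha^{-m/2}$. Summing them proves convergence and \eqref{eq:sqrt}.
\end{proof}

\begin{theorem}\label{theorem:metric}
Almost surely, $d$ is a totally bounded metric on $V_*$ that satisfies the four point condition, and its completion is a compact $\R$-tree. Moreover, for all $n\ge1$,
\begin{align}
d(x,y)&\le Cn\alpha^{-n}&&\text{if $x,y\in V_n$ and $d_n(x,y)\le3$,}\label{eq:upper}\\
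\norm{x-y}&\le C2^{-n}\bigl(\alpha^nd(x,y)+n\bigr)&&\text{if $x,y\in V_*$.}\label{eq:lower}
\end{align}
\end{theorem}

\begin{proof}
The bound \eqref{eq:upper} is immediate from \eqref{eq:sqrt}. So is \eqref{eq:lower} for $x,y\in V_n$, in view of \eqref{eq:trivial}. Starting from any $x\in V_*$, apply \eqref{eq:round} repeatedly until a vertex $\bar x\in V_n$ is reached. Summing over the levels above $n$ and using \eqref{eq:upper} and \eqref{eq:trivial}, we get
\[ d(x,\bar x)\le Cn\alpha^{-n}\qquad\text{and}\qquad\norm{x-\bar x}\le3\cdot2^{-n}. \]
Since $d$ inherits the triangle inequality from the $d_m$, this extends \eqref{eq:lower} to $V_*$. Letting $n\to\infty$ in \eqref{eq:lower} shows that $d(x,y)=0$ forces $x=y$. Thus $d$ is a metric. It is totally bounded because $V_n$ is a $Cn\alpha^{-n}$-net.

The completion is therefore compact. Any two of its points are linked by a finite chain with steps of size at most $Cn\alpha^{-n}$: move to $V_n$ and follow $T_n$. As $n$ is arbitrary, compactness implies that the completion is connected. The four point condition passes from the tree metrics $d_m$ to $d$ and to the completion, which is hence an $\R$-tree.
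\end{proof}

Each $d(x,y)$ is a limit of random variables, so $d$ is a random metric in the sense of \cite{stw2014}.

\section{The limit of loop-erased random walk}
\label{section:convergence}

Let $X_n\colon[0,\infty]\to K$ traverse the loop-erased random walk $u_1T_nu_2$ at the constant speed of $\alpha^n$ edges per unit of time and then stay at $u_2$. Let $N_n$ be the number of $n$-crossings of this path. The $j$-th of them leads from $x_{j-1,n}$ to $x_{j,n}$ through an $n$-part $K_{j,n}$ of $K$. Set
\[ \gamma=\frac{\log2}{\log\alpha},\qquad\theta=d(u_1,u_2),\qquad
t_{j,n}=d(u_1,x_{j,n}),\qquad I_{j,n}=[t_{j-1,n},t_{j,n}]. \]
Thus $\theta\in(0,\infty)$ is the limit of the rescaled length of the walk, and $t_{j,n}$ is the limit, as $m\to\infty$, of the time at which $X_m$ reaches $x_{j,n}$.

\begin{theorem}\label{theorem:main}
Almost surely, $X_n$ converges uniformly to a continuous curve $X\colon[0,\infty]\to K$ with $X(0)=u_1$ and $X=u_2$ on $[\theta,\infty]$, and the following statements hold.
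\begin{enumerate}
\item $\sup_t\norm{X_n(t)-X(t)}\le Cn2^{-n/2}$ for all $n\ge1$.
\item $\norm{X(t+h)-X(t)}\le Ch^\gamma(\log(1/h))^{1-\gamma}$ for all $t\ge0$ and $0<h\le\frac12$.
\item For all $n\ge0$ and $1\le j\le N_n$, we have $t_{j-1,n}<t_{j,n}$ and
\[ X(t_{j,n})=x_{j,n},\qquad X(I_{j,n})\subseteq K_{j,n},\qquad X(I_{j,n})\cap V_n=\{x_{j-1,n},x_{j,n}\}. \]
\item $X$ is self-avoiding, that is, injective on $[0,\theta]$. In particular, the $t_{j,n}$ are its successive hitting times of $V_n$.
\item $\dim_HX([0,\infty])=1/\gamma=\log_2\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Construction.} The sets $J_n=\{x_{0,n},\dotsc,x_{N_n,n}\}$ increase with $n$, and their points lie in the same order on all paths $u_1T_mu_2$ with $m\ge n$. Hence $x\mapsto d(u_1,x)$ maps $J=\bigcup_nJ_n$, with the metric $d$, isometrically into $[0,\theta]$ and preserves the order. By \eqref{eq:upper},
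\begin{equation}\label{eq:mesh}
0<t_{j,n}-t_{j-1,n}\le Cn\alpha^{-n}\qquad(n\ge1),
\end{equation}
so the image is dense. By \eqref{eq:lower}, the inverse map is uniformly continuous as a map into $K$. Let $X$ be its continuous extension to $[0,\theta]$, continued by $u_2$. Then
\begin{equation}\label{eq:modulus}
\norm{X(s)-X(t)}\le C2^{-k}\bigl(\alpha^k\abs{s-t}+k\bigr)\qquad(k\ge1,\ 0\le s,t<\infty).
\end{equation}
By definition $X(t_{j,n})=x_{j,n}$. The points of $J$ between $x_{j-1,n}$ and $x_{j,n}$ lie in the closed set $K_{j,n}$, so $X(I_{j,n})\subseteq K_{j,n}$.

For (2), put $L=\log(1/h)$ and use \eqref{eq:modulus} with the least $k$ such that $\alpha^kh\ge L$. It satisfies $2^{-k}\le(h/L)^\gamma$ and $\alpha^kh+k=O(L)$.

\emph{Convergence.} The curve $X_n$ reaches $x_{j,n}$ at time $s_j=\alpha^{-n}d_n(u_1,x_{j,n})$. Since $t_{j,n}\le\theta$, the estimate \eqref{eq:sqrt} gives $\abs{s_j-t_{j,n}}\le C\sqrt n\,\alpha^{-n/2}$. Given $t$, take the largest $j$ with $s_j\le t$. Either $t-s_j\le2\alpha^{-n}$, or $j=N_n$ and $t_{j,n}=\theta$. In both cases
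\[ \norm{X_n(t)-X(t_{j,n})}\le2^{-n}\qquad\text{and}\qquad
\abs{\min\{t,\theta\}-t_{j,n}}\le C\sqrt n\,\alpha^{-n/2}. \]
Now \eqref{eq:modulus} with $k=\lceil n/2\rceil$ proves (1).

\emph{Dimension.} The curve is covered by $N_n\le d_n(u_1,u_2)\le C\alpha^n$ parts of diameter $2^{-n}$, so its dimension is at most $\log_2\alpha$. Conversely, let $\mu$ be the image under $X$ of Lebesgue measure on $[0,\theta]$. A closed set $U$ of diameter at most $2^{-n}$ meets a bounded number of $n$-parts, and each part is crossed at most once. Thus $\mu(U)\le Cn\alpha^{-n}$ by \eqref{eq:mesh}. For fixed $0<s<\log_2\alpha$ it follows that $\mu(U)\le C(\diam U)^s$ for all closed $U$. Every countable cover of the curve by closed sets $U_k$ then has $\sum_k(\diam U_k)^s\ge\theta/C>0$, which proves (5).

\emph{Self-avoidance.} Fix $w\in\Words^n$ and a corner $v=\psi_w(u_i)$ of the part $w$, and let $a,b$ be the other two corners. The only $(n+r)$-part inside $w$ that contains $v$ is $wi^r$, where $i^r$ is the letter $i$ repeated $r$ times. Let $A_r\in\F_{n+r}$ be the event that the path from $a$ to $b$ stays in the part $w$ and crosses $wi^r$. On $A_r$, the vertex $v$ is not an endpoint of this crossing, so $A_{r+1}$ requires that $A_r$ occurs and that the crossing makes a detour. Hence $\Prob(A_r)\le3^{-r}$. Almost surely, then, some $A_r$ fails for each of the countably many pairs $(w,i)$.

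Apply this to the part $K_{j,n}$ with $\{a,b\}=\{x_{j-1,n},x_{j,n}\}$. The set $X(I_{j,n})$ is covered by the $(n+r)$-parts crossed between $a$ and $b$, so it misses $v$. This completes (3). Distinct $n$-parts meet only in $V_n$, so (3) shows that $X(I_{j,n})$ and $X(I_{k,n})$ are disjoint whenever $\abs{j-k}\ge2$. By \eqref{eq:mesh}, any two distinct times in $[0,\theta]$ lie in two such intervals when $n$ is large. This proves (4).
\end{proof}

\begin{remark}
The inverse map in the construction also extends to an isometric embedding of $[0,\theta]$ into the $\R$-tree of Theorem~\ref{theorem:metric}. By \eqref{eq:lower}, the inclusion $V_*\to K$ extends continuously to that tree. The composition of the two maps is $X$, which is the statement of \cite[Theorem~8.3]{stw2014}.
\end{remark}

\section{Tail estimates}
\label{section:tails}

The proof of the main theorem is complete. We add that Lemma~\ref{lemma:hoeffding} also gives the tails of the crossing times, with no need for Laplace transforms or Tauberian theorems. From now on $c$ and $C$ are positive \emph{deterministic} constants, and
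\[ p=\frac{\log2}{\log(\alpha/2)}=\frac\gamma{1-\gamma},\qquad q=\frac{\log3}{\log(3/\alpha)}. \]
For an $n$-crossing of type $i$ with endpoints $a,b$, put $L_r=d_{n+r}(a,b)$. By Lemma~\ref{lemma:indep} and symmetry, the law of $(L_r)_{r\ge0}$ given $\F_n$ depends only on $i$. Let $\theta_i$ denote $\lim_r\alpha^{-r}L_r$ under this law. It lies in $(0,\infty)$ almost surely by Theorem~\ref{theorem:metric}. Given $\F_n$, the lengths of the intervals $I_{j,n}$ are independent, and each is distributed as $\alpha^{-n}\theta_1$ or $\alpha^{-n}\theta_2$.

\begin{lemma}\label{lemma:tails}
For $i\in\{1,2\}$ and $s>0$,
\[ ce^{-Cs^{-p}}\le\Prob(\theta_i\le s)\le Ce^{-cs^{-p}}\qquad\text{and}\qquad
ce^{-Cs^q}\le\Prob(\theta_i\ge s)\le Ce^{-cs^q}. \]
\end{lemma}

\begin{proof}
Fix $k\ge0$ and $u\ge1$, and put $\Delta_r=L_{r+1}-\alpha L_r$. By Lemma~\ref{lemma:hoeffding}, outside an event of probability $5e^{-u}$,
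\[ \abs{\Delta_{r+1}-\beta\Delta_r}\le23\sqrt{(u+\abs{r-k})L_r}\qquad\text{for all $r\ge0$.} \]
As $\abs{\Delta_0}\le6$, $0<\beta<1$ and $L_r$ increases, iteration gives $\abs{\Delta_r}\le C\sqrt{(u+\abs{r-k})L_r}$. Pass to square roots and sum over $r\ge k$ as in Proposition~\ref{proposition:key}. This gives $\abs{\sqrt{\alpha^k\theta_i}-\sqrt{L_k}}\le C\sqrt u$, and therefore
\[ \Prob\Bigl(\bigl\lvert\sqrt{\alpha^k\theta_i}-\sqrt{L_k}\bigr\rvert\ge v\Bigr)\le Ce^{-cv^2}\qquad(v>0). \]
Since $2^k\le L_k\le2\cdot3^k$, we obtain
\[ \Prob\bigl(\theta_i\le\tfrac14(2/\alpha)^k\bigr)\le Ce^{-c2^k},\qquad
\Prob\bigl(\theta_i\ge9(3/\alpha)^k\bigr)\le Ce^{-c3^k}. \]

For the lower bounds, let $N$ be the number of $(n+k)$-crossings between $a$ and $b$. We have $N=2^k$ (no detours) with probability at least $(\frac23)^{2^k}$, and $N=3^k$ (only detours) with probability at least $5^{-3^k}$. Given $\F_{n+k}$, the variable $\alpha^k\theta_i$ is a sum of $N$ independent copies of $\theta_1$ or $\theta_2$. With probability at least $2^{-N}$, all of them lie in a suitable fixed interval $[c,C]$. Hence
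\[ \Prob\bigl(\theta_i\le C(2/\alpha)^k\bigr)\ge3^{-2^k},\qquad
\Prob\bigl(\theta_i\ge c(3/\alpha)^k\bigr)\ge10^{-3^k}. \]
The lemma follows by monotonicity in $s$, because $(2/\alpha)^{-p}=2$ and $(3/\alpha)^q=3$.
\end{proof}

The passage from these tails to the next theorem follows \cite{stw2014}, which in turn follows Barlow and Perkins \cite{barlow1988}. Write $\osc(s,t)=\sup_{0\le h\le t}\norm{X(s+h)-X(s)}$.

\begin{theorem}\label{theorem:displacement}
Let $s\ge0$, $t>0$, $0<\delta<1$ and $z=t\delta^{-1/\gamma}$.
\begin{enumerate}
\item $\Prob(\norm{X(t)}\ge\delta)\ge ce^{-Cz^{-p}}$ and $\Prob(\osc(s,t)\ge\delta)\le Ce^{-cz^{-p}}$.
\item $ce^{-Cz^q}\le\Prob(\osc(0,t)\le\delta)\le\Prob(\norm{X(t)}\le\delta)\le Ce^{-cz^q}$.
\item For $\kappa>0$ and $t\le1$, we have $\Expect(\norm{X(t)}^\kappa)\ge ct^{\kappa\gamma}$ and $\Expect(\osc(s,t)^\kappa)\le Ct^{\kappa\gamma}$, with constants depending only on $\kappa$.
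\item For each $s$, almost surely
\[ \limsup_{t\searrow0}\frac{\osc(s,t)}{t^\gamma(\log\log(1/t))^{1-\gamma}}\le C
\qquad\text{and}\qquad
\liminf_{t\searrow0}\frac{\norm{X(t)}}{t^\gamma(\log\log(1/t))^{-\gamma/q}}\ge c. \]
\end{enumerate}
\end{theorem}

\begin{proof}
Points of the $n$-part at $u_1$ have norm at most $2^{-n}$, and points of all other $n$-parts have norm at least $2^{-n}$. So $\norm{X}\le2^{-n}$ up to time $t_{1,n}$, and $\norm{X}\ge2^{-n}$ from then on. Choose $n$ with $2^{-n-1}\le\delta<2^{-n}$. Then $\alpha^nt\le z\le\alpha^{n+1}t$, and
\[ \{t_{1,n}\le t\}\subseteq\{\norm{X(t)}>\delta\},\qquad
\{t_{1,n+1}\ge t\}\subseteq\{\osc(0,t)\le\delta\}. \]
Lemma~\ref{lemma:tails} now gives (2) and the first half of (1).

If $\osc(s,t)\ge\delta$, then $X([s,s+t])$ does not fit into two adjacent $(n+3)$-parts. Hence $[s,s+t]$ contains the first interval $I_{j,n+3}$ that starts at or after $s$. Whether a given $j$ is the index of this interval is decided by $\F_{n+3}$ and the lengths of the preceding intervals. By conditional independence, $\Prob(\osc(s,t)\ge\delta)\le\max_i\Prob(\theta_i\le\alpha^{n+3}t)$, which completes (1).

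Note that $z^{-p}=(\delta t^{-\gamma})^{1/(1-\gamma)}$ and $\osc(s,t)\le1$. For (3), take $\delta=\frac12t^\gamma$ in the first half of (1), and integrate the second half against $\kappa\delta^{\kappa-1}\,d\delta$.

For (4), let $A$ be a large constant. By (1), Lemma~\ref{lemma:tails} and the Borel-Cantelli lemma, almost surely
\[ \osc(s,2^{-n})\le A2^{-n\gamma}(\log n)^{1-\gamma}\qquad\text{and}\qquad
t_{1,n}\le b_n:=A\alpha^{-n}(\log n)^{1/q} \]
for all large $n$. The first inequality bounds the upper limit, as $\osc(s,t)$ increases with $t$. The second gives $\norm{X(t)}\ge2^{-n}$ for $b_n\le t\le b_{n-1}$, which bounds the lower limit.
\end{proof}

\begin{remark}
The statement in \cite{stw2014} also admits $\delta=1$. The inequalities in (1) and (2) extend to this value by letting $\delta\nearrow1$, except for the last one in (2). That one cannot hold for $\delta=1$ and large $t$, since $\norm{X(t)}\le1$ always.
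\end{remark}

\end{document}
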